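# Two eliminations: short proofs for invertible matrices with zero diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis, Liu, Morales, Panova, Sam and Zhang counted the full-rank matrices over $\mathbb F_q$ with zero diagonal. They also showed that three families of invertible matrices are equinumerous: symmetric of size $2m$ with zero diagonal, symmetric of size $2m-1$, and skew-symmetric of size $2m$. We prove the first result by one elementary column operation and the binomial theorem, and the second by one step of Gaussian elimination. Both proofs work in every characteristic and use no outside results.

## 1. Statements and previous proofs

All matrices have entries in $\mathbb F_q$, where $q$ is any prime power. Write $[n]=(q^n-1)/(q-1)$ and $[n]!=[1][2]\cdots[n]$. The $0\times0$ matrix has determinant $1$.

We prove both headline results of [1]. The first answers a question of Stanley.

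**Theorem 1.** *For $0\le j\le k\le n$, the number of $k\times n$ matrices of rank $k$ with $a_{11}=\dots=a_{jj}=0$ is*
$$
N_j(k,n)=q^{\binom k2-j}(q-1)^k\sum_{i=0}^j(-1)^i\binom ji\frac{[n-i]!}{[n-k]!}.
$$

Since $\binom k2-k=\binom{k-1}2-1$, the case $j=k$ is exactly [1, Proposition 2.2]. The case $j=k=n$ counts invertible matrices with zero diagonal.

For $S\subseteq\{1,\dots,n\}$, let $\mathrm{Sym}(n,S)$ be the space of symmetric $n\times n$ matrices with $a_{ii}=0$ for all $i\in S$. Put $\mathrm{Sym}(n)=\mathrm{Sym}(n,\varnothing)$. Let $\mathrm{Alt}(n)$ be the space of skew-symmetric $n\times n$ matrices with zero diagonal.

**Theorem 2.** *Let $m\ge1$ and $S\subseteq\{1,\dots,2m\}$. In each of the spaces $\mathrm{Sym}(2m,S)$, $\mathrm{Sym}(2m-1)$ and $\mathrm{Alt}(2m)$, a uniformly random matrix is invertible with probability*
$$
p_m=\prod_{i=1}^m(1-q^{1-2i}).
$$

For $S=\{1,\dots,2m\}$, all three spaces have dimension $\binom{2m}2$, so they contain equally many invertible matrices. This is [1, Theorem 3.3 and Proposition 3.6]. General $S$ gives [1, Lemma 3.4], which is proved there for odd $q$.

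### Previous proofs

Three routes to the formula of Theorem 1 are in the literature.

- The original proof [1] adds one row at a time and computes the intersection of the row space with a coordinate hyperplane. This gives a recurrence with a variable coefficient $[n-k]$, against which the closed formula is verified by induction.
- Ravagnani [2] and Lewis and Morales [3, Corollary 2.2 and Example 2.3] deduce it from Delsarte's MacWilliams identities for the rank metric [4].
- Gorodetsky [5] obtains the square case by Fourier inversion from Hodges' evaluation of an exponential sum over $\mathrm{GL}_n(\mathbb F_q)$ [6]. Li and Hu [7] also evaluate that sum, by averaging over a Borel subgroup.

For Theorem 2, the unrestricted symmetric count and the zero-diagonal count for even $q$ are in MacWilliams [8]. For odd $q$, the proof in [1] uses her formula, the classification of symmetric bilinear forms, and the number of zeros of a quadratic form in an odd number of variables. The comparison with $\mathrm{Alt}(2m)$ was first obtained by Jones [9] by topological methods. It is reproved in [1] by a separate recursion, and again by Schubert varieties. Escobar and Schober [10] announced bijections based on Schubert geometry.

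### What is new

The contribution is the proofs.

For Theorem 1, we give a bijection consisting of a single column operation. It shows that the counts, once rescaled, are the successive differences of the $q$-factorials. The formula is therefore derived and need not be known in advance. No subspace intersections, characters or $q$-series identities occur. The model is Euler's difference table for derangements. For square matrices, identity (1) below is the full-rank case of [1, Proposition 2.7], where it comes from a normal form and a three-case count and is not used to obtain the formula. Related deletion–contraction recurrences appear in [3].

For Theorem 2, we use symmetric Gaussian elimination, which Brent and McKay [11] applied to unrestricted random symmetric matrices. The new observation is that elimination also preserves the class of uniform distributions on the spaces $\mathrm{Sym}(n,S)$, provided $S$ is allowed to change. This removes the theory of quadratic forms from the proof, and one induction treats all three families in all characteristics.

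Sections 2 and 3 contain the two proofs in full. Section 4, which they do not need, recovers two further results of [1].

## 2. Proof of Theorem 1

We claim that, for $1\le j\le k\le n$,
$$
N_{j-1}(k,n)=q\,N_j(k,n)+(q-1)q^{k-1}\,N_{j-1}(k-1,n-1).\tag{1}
$$
Take a matrix $A$ counted on the left and look at its row $j$.

*Suppose row $j$ has a nonzero off-diagonal entry.* Let $a_{j\ell}$ be the first one, and subtract $x=a_{jj}/a_{j\ell}$ times column $\ell$ from column $j$. This makes the $(j,j)$ entry zero. It preserves the rank, the other diagonal entries and the rest of row $j$, so the result $B$ is counted by $N_j(k,n)$. Every such $B$ arises exactly once with each $x\in\mathbb F_q$: its row $j$ is nonzero and determines $\ell$, so the operation can be undone. This gives the first term.

*Otherwise $a_{jj}$ is the only nonzero entry of row $j$.* There are $(q-1)q^{k-1}$ choices for column $j$, and deleting row $j$ and column $j$ leaves an arbitrary matrix counted by $N_{j-1}(k-1,n-1)$. This gives the second term.

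Write $N_j(k,n)=q^{\binom k2-j}(q-1)^kD_j(k,n)$. Then (1) reads
$$
D_j(k,n)=D_{j-1}(k,n)-D_{j-1}(k-1,n-1).
$$
So $D_j=(1-T)^jD_0$, where $T$ is the shift $(k,n)\mapsto(k-1,n-1)$. Choosing independent rows one at a time gives $N_0(k,n)=\prod_{i=0}^{k-1}(q^n-q^i)$, that is, $D_0(k,n)=[n]!/[n-k]!$. Expanding $(1-T)^j$ by the binomial theorem proves Theorem 1. $\square$

## 3. Proof of Theorem 2

A matrix whose first row is zero is singular. So we condition on a fixed nonzero first row and eliminate it.

If $A$ is uniform in $\mathrm{Sym}(n)$ and the fixed row has $a_{11}\ne0$, then
$$
\det A=a_{11}\det C,\qquad C=\bigl(a_{ij}-a_{1i}a_{1j}/a_{11}\bigr)_{i,j\ge2}.\tag{2}
$$
Here $C$ is uniform in $\mathrm{Sym}(n-1)$, being a fixed translate of a uniform matrix. When $a_{11}=0$, we pivot off the diagonal instead.

**Lemma.** *Let $A$ be uniform in $\mathrm{Sym}(n,S)$ with $1\in S$, or in $\mathrm{Alt}(n)$, conditioned on a fixed nonzero first row. Then $\det A$ is a nonzero constant times $\det C$, where $C$ is uniform in some $\mathrm{Sym}(n-2,S')$ with $|S'|<|S|$, or in $\mathrm{Alt}(n-2)$, respectively.*

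*Proof.* Choose $\ell$ with $a_{1\ell}\neq0$. In the symmetric case, take $\ell\in S$ if possible. Renumber so that $\ell=2$, and put $t_i=a_{1i}/a_{12}$ for $i\ge3$.

For each $i\ge3$, subtract $t_i$ times row $2$ from row $i$, and $t_i$ times column $2$ from column $i$. The first row and column now vanish except for $a_{12}$ and $a_{21}$. Hence
$$
\det A=-a_{12}a_{21}\det C,\qquad c_{ij}=a_{ij}-t_ia_{2j}-t_ja_{i2}+t_it_ja_{22}\quad(i,j\ge3).\tag{3}
$$
The $t_i$ are fixed, so $C$ is a linear function of $(a_{ij})_{i,j\ge2}$. It is therefore uniform on the image of this linear map, which we now identify.

In the skew-symmetric case $C\in\mathrm{Alt}(n-2)$, and taking $a_{2i}=0$ for all $i\ge3$ shows that every such $C$ occurs.

In the symmetric case, let $i\in S$ with $i\ge3$. By the choice of $\ell$, either $a_{22}=0$ or $t_i=0$. Thus $c_{ii}=-2t_ia_{2i}$. So $C$, indexed by $3,\dots,n$, lies in $\mathrm{Sym}(n-2,S')$, where
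$$
S'=\{i\in S:\ i\ge3,\ 2t_i=0\}.\tag{4}
$$
Every such $C$ occurs. First choose the entries $a_{2i}$ to give the required $c_{ii}$ for $i\in S\setminus S'$, $i\ge3$. Each remaining entry $c_{ij}$ that is not forced to vanish can then be set by its own free entry $a_{ij}$. $\square$

*Proof of Theorem 2.* We use induction on $m$, for all $S$ at once, starting from the $0\times0$ matrix and $p_0=1$.

First consider $\mathrm{Alt}(2m)$, $\mathrm{Sym}(2m-1)$, and $\mathrm{Sym}(2m,S)$ with $S\ne\varnothing$, where we may assume $1\in S$. In each space the first row has $2m-1$ free entries, so it is nonzero with probability $1-q^{1-2m}$. Given any nonzero first row, elimination leaves a uniform matrix in the following space.

| Original space | Step | Remaining space |
|---|---|---|
| $\mathrm{Alt}(2m)$ | Lemma | $\mathrm{Alt}(2m-2)$ |
| $\mathrm{Sym}(2m,S)$, $1\in S$ | Lemma | $\mathrm{Sym}(2m-2,S')$ |
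| $\mathrm{Sym}(2m-1)$, $a_{11}\neq0$ | (2) | $\mathrm{Sym}(2m-2)$ |
| $\mathrm{Sym}(2m-1)$, $a_{11}=0$ (so $m\ge2$) | Lemma with $S=\{1\}$ | $\mathrm{Sym}(2m-3)$ |

By induction, the remaining matrix is invertible with probability $p_{m-1}$ in every case. So the original matrix is invertible with probability $(1-q^{1-2m})p_{m-1}=p_m$.

Only $\mathrm{Sym}(2m)$ is left. Given $a_{11}=0$, the matrix is uniform in $\mathrm{Sym}(2m,\{1\})$. Given $a_{11}\ne0$, step (2) reduces it to a uniform matrix in $\mathrm{Sym}(2m-1)$. We have just shown that both cases give $p_m$. $\square$

This supplies a reason for the coincidence, which [1] asks for: in all three families, elimination tests in turn whether uniform vectors of lengths $2m-1,2m-3,\dots,1$ are nonzero.

## 4. Two further results of [1]

### 4.1. Odd size, and the square class of the determinant

For odd $q$, the final theorem of [1, §4.2] counts invertible symmetric matrices of any size with $k$ prescribed diagonal zeros, refined by whether the determinant is a square. It is reached there through a system of recursions in the rank and the quadratic character. The Lemma gives it directly.

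Let $q$ be odd, and let $\chi$ be the quadratic character of $\mathbb F_q$, with $\chi(0)=0$. For a symmetric $n\times n$ matrix $A$, put
$$
w(A)=\begin{cases}\mathbf 1_{\det A\ne0}&n\text{ odd},\\ \chi\bigl((-1)^{n/2}\det A\bigr)&n\text{ even}.\end{cases}
$$
Let $h_n(k)$ be the mean of $w$ over $\mathrm{Sym}(n,\{1,\dots,k\})$. Define
$$
g_t=\prod_{\substack{1\le s\le t\\ s\text{ odd}}}(1-q^s),\qquad \gamma_n=(-1)^{\lceil n/2\rceil}q^{-\lfloor (n+1)^2/4\rfloor},
$$
with $g_t=1$ for $t\le 0$.

**Theorem 3.** *For odd $q$ and $0\le k\le n$,*
$$
h_n(k)=\gamma_n\sum_{i=0}^k\binom ki(q-1)^i\,g_{n-i}.
$$

*Proof.* Directly from the definitions, checking each parity of $t$,
$$
\gamma_{n-2}=-q^n\gamma_n,\qquad (q-q^t)\,g_{t-2}=g_t+(q-1)g_{t-1}\quad(t\ge1).\tag{5}
$$
We use induction on $n$. The values $h_0(0)=1$, $h_1(0)=1-q^{-1}$ and $h_1(1)=0$ agree with the formula.

Let $n\ge2$ and $k\ge1$. Let $v$ be the first row of $A$, and let $Z$ be the number of zeros among $a_{12},\dots,a_{1k}$. If $v\ne0$, then (3) gives $w(A)=w(C)$, and (4) gives $|S'|=Z$. Hence
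$$
h_n(k)=\mathbb E\bigl[\mathbf 1_{v\ne0}\,h_{n-2}(Z)\bigr].
$$
The probability that $i$ specified free entries of $v$ vanish while $v\ne0$ is $q^{-i}-q^{1-n}$. Therefore
$$
\mathbb E\Bigl[\mathbf 1_{v\ne0}\binom Zi\Bigr]=\binom{k-1}i(q^{-i}-q^{1-n}).
$$
By the induction hypothesis and (5),
$$
\begin{aligned}
h_n(k)&=\gamma_n\sum_{i=0}^{k-1}\binom{k-1}i(q-1)^i(q-q^{n-i})\,g_{n-i-2}\\
&=\gamma_n\sum_{i=0}^{k-1}\binom{k-1}i(q-1)^i\bigl(g_{n-i}+(q-1)g_{n-i-1}\bigr).
\end{aligned}
$$
Pascal's rule now gives the formula.

Finally let $k=0$. If $n=2m-1$, then $h_n(0)=p_m=\gamma_ng_n$ by Theorem 2. If $n$ is even, (2) shows that the matrices with $a_{11}\ne0$ contribute nothing in total, because $\sum_{a\ne0}\chi(a)=0$. So $h_n(0)=h_n(1)/q=\gamma_ng_n$, using $g_{n-1}=g_n$. $\square$

For $n=2m+1$, multiply by $q^{\binom{n+1}2-k}$ and group the terms $i=2j-1$ and $i=2j$. The number of invertible matrices is then
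$$
q^{m^2+m-k}\sum_{j=0}^{\lceil k/2\rceil}(-1)^j(q-1)^{m+j}\,[2m-2j+1]!!\left(\binom k{2j-1}+(q-1)\binom k{2j}\right),
$$
where $[2s-1]!!=[1][3]\cdots[2s-1]$ and $[-1]!!=1$. This is the formula of [1]. Exactly half of these matrices have square determinant, since multiplication by a nonsquare scalar exchanges the two classes.

For $n=2m$, the proportion of matrices whose determinant is a nonzero square is $\tfrac12\bigl(p_m+\chi(-1)^m h_{2m}(k)\bigr)$. This is also the formula of [1], once the sign $(-1)^t$ there is read as $\chi(-1)^m$. The two values of $t$ are interchanged in the arXiv text, as the case $n=k=2$ shows.

### 4.2. The congruence with rook placements

For completeness we prove [1, Proposition 5.1]. The idea of scaling rows and columns is from [1]; we only avoid computing stabilizers.

**Proposition 4.** *Fix a set of allowed positions in a rectangle, and let $R$ be the number of placements of $r$ non-attacking rooks on it. The number of rank $r$ matrices supported on the allowed positions is congruent to $R(q-1)^r$ modulo $(q-1)^{r+1}$.*

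*Proof.* Group the matrices by their exact support. Each support contains a placement of $r$ rooks, given by a nonzero term of a nonzero $r\times r$ minor. A support equal to such a placement contributes $(q-1)^r$.

In any other support, fix a placement and one further position $(i,j)$. Each of these $r+1$ entries can be multiplied by any nonzero scalar without changing the other $r$, the rank or the support. For a rook entry, scale a row or column through it that misses $(i,j)$. For the entry $(i,j)$, scale row $i$, and then restore the rook entry in that row, if there is one, by scaling its column. So all $(q-1)^{r+1}$ tuples of nonzero values occur equally often, and this support contributes a multiple of $(q-1)^{r+1}$. $\square$
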